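\documentclass[aps,prd,10pt,preprint,onecolumn,nofootinbib]{revtex4-1}

\usepackage{amsmath,amssymb,amsfonts,mathrsfs,bm}
\usepackage{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\Do}{\mathring{\mathrm{D}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Rotating black holes with torsional hair in conformal supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct exact rotating black holes in the bosonic sector of unconventional conformal supergravity in four dimensions. The family has mass, rotation and NUT parameters and an independent dilatation charge. When this charge is nonzero, the black holes are not conformally Einstein and no Weyl rescaling removes their torsion. Both properties distinguish them from the torsional Riegert black hole, which is their static neutral limit. Under explicit nondegeneracy conditions, and with no symmetry assumed, the family exhausts the solutions that obey the standard curvature constraint of conformal gravity. The on-shell action is finite and is obtained in closed form. We also prove a Birkhoff theorem that does not require the constraint. The rotating solutions refer to the published field equations, in which the Hodge dual is not varied. In the static case we include this variation exactly.
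\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Gravity can be written as a gauge theory with an action quadratic in the curvature, both for the anti-de Sitter (AdS) group~\cite{MM,Townsend} and for the conformal group~\cite{KTN}. Unconventional supersymmetry~\cite{AVZ} adds spin-$1/2$ matter to this picture by placing it inside the connection. For $SU(2,2|N)$ one obtains the model of Ref.~\cite{ACZ21}. Its gravitational sector contains a Lorentz connection $\omega^{ab}$, a dilatation field $h$, and two vector-valued $1$-forms $f^a$ and $g^a$ that gauge translations and special conformal transformations.

Alvarez, Corral and Zanelli~\cite{ACZ22} found a three-parameter family of static black holes in this model. They have the Riegert metric~\cite{Riegert}, covariantly constant torsion and finite Euclidean action. Stationary solutions were left as an open problem. The same authors later obtained torsional Taub-NUT/Bolt and Eguchi-Hanson instantons~\cite{ACZ23}. Both works take $f^a$ and $g^a$ proportional to the vierbein. We call such configurations \emph{aligned}, and we know of no published black hole of the model outside this class. Alignment is very restrictive. If $f^a\pm g^a$ are both invertible, an aligned solution is an Einstein space written in another Weyl frame, and its torsion comes entirely from the change of frame.

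Two other lines of work are relevant. For a closely related action, Wheeler~\cite{Wheeler} studied solutions with vanishing translational curvature and related them to general relativity. He found that their dilatation curvature vanishes except at one critical coupling, which he left open. The present model turns out to have the analogous degeneracy. Second, the ordinary Yang-Mills equations for a conformal connection reduce to a Bach-Maxwell system~\cite{Merkulov,KL09}. Static~\cite{Riegert,KL15} and rotating~\cite{MK,LiuLu} solutions of that system are known.

In this paper we solve the model beyond the aligned sector. We show that, under the standard curvature constraint, $f^a+g^a$ and $f^a-g^a$ generically differ by a rescaling and a Lorentz transformation. The equation for $\omega^{ab}$ then says that the Cayley transform of this Lorentz transformation is a closed conformal Killing-Yano tensor. The remaining equations can be integrated completely, and they give rotating black holes with dilatation charge and irremovable torsion. As in Ref.~\cite{ACZ22}, the metric is already known from fourth-order conformal gravity, in this case from Refs.~\cite{MK,LiuLu}. The new results are the torsional gauge connection that makes it a solution of the present model, and the uniqueness statements.

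Section~\ref{model} fixes the conventions and solves the aligned sector. The rotating solution and its uniqueness are derived in Sec.~\ref{solution}. Section~\ref{static} contains the Birkhoff theorem and the backreacted static solution. Section~\ref{features} treats curvature, torsion and thermodynamics, and Sec.~\ref{summary} lists the results and their limitations.

\section{The model}\label{model}

We set the fermions and the internal gauge fields to zero, and use
\begin{equation}
p^a=f^a+g^a\,,\qquad q^a=f^a-g^a\,.
\end{equation}
The curvature of the conformal connection has the components
\begin{subequations}
\begin{align}
\cR^{ab}&=R^{ab}+p^{[a}\wedge q^{b]}\,, & H&=\dd h-\tfrac12\,p^a\wedge q_a\,,\\
F^a+G^a&=\DD p^a-h\wedge p^a\,, & F^a-G^a&=\DD q^a+h\wedge q^a\,,
\end{align}
\end{subequations}
where $R^{ab}$ and $\DD$ are the curvature and the covariant derivative of $\omega^{ab}$. With the ghost-free sign of Ref.~\cite{ACZ22}, the Lagrangian is\footnote{Our $H$ is the full dilatation curvature, which appears as $H+f^a\wedge g_a$ in the Lagrangians of Refs.~\cite{ACZ21,ACZ22,ACZ23}.}
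\begin{equation}\label{lag}
\mathscr{L}=\tfrac14\,\epsilon_{abcd}\,\cR^{ab}\wedge\cR^{cd}-H\wedge *H\,.
\end{equation}
The Hodge dual belongs to the metric defined by a soldering form $e^a$. We take $\eta_{ab}=\mathrm{diag}(-,+,+,+)$, $\epsilon_{0123}=1$ and $\alpha\wedge*\beta=\langle\alpha,\beta\rangle\,\mathrm{vol}$, with $\mathrm{vol}=e^0\wedge e^1\wedge e^2\wedge e^3$. Writing $e^{ab}=e^a\wedge e^b$, we have $*e^{01}=-e^{23}$ and $*e^{23}=e^{01}$. The torsion is $T^a=\DD e^a$, and a ring denotes the Levi-Civita connection of $e^a$.

The field equations follow from varying the gauge connection. They are Eqs.~(17) of Ref.~\cite{ACZ23}, which in our variables read
\begin{subequations}\label{eom}
\begin{align}
\DD\cR^{ab}&=0\,,\label{eomw}\\
\dd*H&=0\,,\label{eomh}\\
\epsilon_{abcd}\,p^b\wedge\cR^{cd}-2\,p_a\wedge*H&=0\,,\label{eomp}\\
\epsilon_{abcd}\,q^b\wedge\cR^{cd}+2\,q_a\wedge*H&=0\,.\label{eomq}
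\end{align}
\end{subequations}
As in Refs.~\cite{ACZ21,ACZ22,ACZ23}, the Hodge dual is held fixed in the variation, and $e^a$ is tied to the gauge fields afterwards. We return to this point in Sec.~\ref{static}. We take $e^a$ proportional to $p^a$. The dual of a $2$-form is conformally invariant, so we may set $e^a=p^a$. The equations are then invariant under local Lorentz transformations, under shifts of $h$ by closed forms, and under the Weyl rescalings
\begin{equation}\label{weyl}
e^a\to\Omega\,e^a\,,\qquad q^a\to\Omega^{-1}q^a\,,\qquad h\to h+\dd\ln\Omega\,,\qquad\omega^{ab}\to\omega^{ab}\,.
\end{equation}

An aligned configuration has $q^a=\mu(x)\,e^a$. Where $\mu\neq0$, Eqs.~\eqref{eomp} and~\eqref{eomq} imply $H=0$, and a rescaling~\eqref{weyl} turns $\mu$ into a constant $\lambda$. Equation~\eqref{eomw} then gives $T^a=0$, and Eq.~\eqref{eomp} gives $\mathring R_{ab}=-3\lambda\,\eta_{ab}$. Every such solution is therefore a rescaled Einstein space with $T^a=\dd\ln\Omega\wedge e^a$. In particular, the black hole of Ref.~\cite{ACZ22} is locally equivalent to Schwarzschild-(A)dS, as is well known for its metric~\cite{LPPV}. Torsional hair requires leaving this sector.

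\section{Stationary axisymmetric solution}\label{solution}

We assume no isometry in this section. Instead we impose the standard constraint of conformal gravity~\cite{KTN},
\begin{equation}\label{constraint}
F^a+G^a=0\,,\qquad\text{that is,}\qquad T^a=h\wedge e^a\,.
\end{equation}
We use matrix notation, with transposes taken with respect to $\eta_{ab}$. The column $e$ has entries $e^a$, the column $\bm h$ has entries $h^a$, and $h^2=h^ah_a$. The constraint is solved by
\begin{equation}\label{omega}
\omega=\mathring\omega+\kappa[h]\,,\qquad \kappa[h]=\bm h\,e^T-e\,\bm h^T\,.
\end{equation}

\subsection{Reduction of the field equations}

The Bianchi identity $\DD R^{ab}=0$ turns Eq.~\eqref{eomw} into $e^{[a}\wedge(\DD q+h\wedge q)^{b]}=0$. By the same algebra that removes torsion in vacuum Einstein-Cartan theory, this is equivalent to
\begin{equation}\label{Dq}
\DD q^a+h\wedge q^a=0\,.
\end{equation}
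Let $C^{ab}$ be the Weyl $2$-form of the metric and $S_{ab}=\frac12(\mathring R_{ab}-\frac16\mathring R\,\eta_{ab})$ its Schouten tensor. From Eq.~\eqref{omega},
\begin{subequations}\label{RY}
\begin{align}
\cR^{ab}&=C^{ab}+Y^a\wedge e^b+e^a\wedge Y^b\,,\\
Y^a&=Y^a{}_b\,e^b=S^a{}_b\,e^b+\Do h^a+h^a h-\tfrac12h^2e^a+\tfrac12q^a\,.
\end{align}
\end{subequations}
The antisymmetric part of the second line is the identity
\begin{equation}\label{HY}
H_{ab}=-2Y_{[ab]}\,.
\end{equation}
We also have $e_a\wedge*H=H^b{}_a*e_b$ and
\begin{equation}\label{epsY}
\epsilon_{abcd}\,e^b\wedge C^{cd}=0\,,\qquad
\epsilon_{abcd}\,e^b\wedge Y^c\wedge e^d=2\left(\delta^b_a\tr Y-Y^b{}_a\right)*e_b\,.
\end{equation}
The left-hand side of Eq.~\eqref{eomp} is therefore $4(\eta_{ab}\tr Y-Y_{(ab)})*e^b$, and that equation is equivalent to
\begin{equation}\label{Ysym}
Y_{(ab)}=0\,.
\end{equation}
The antisymmetric part has canceled. With any other coefficient of $H\wedge*H$ in Eq.~\eqref{lag} it would force $H=0$. This is the analogue of the critical coupling of Ref.~\cite{Wheeler}.

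These equations restrict the algebraic form of $q^a$. When $Y_{ab}$ is antisymmetric, Eq.~\eqref{RY} implies
\begin{equation}\label{dual}
\tfrac12\epsilon_{abcd}\cR^{cd}=*\cR_{ab}\,.
\end{equation}
Put $\cM_{ab}=\cR_{ab}+\eta_{ab}H$. Equation~\eqref{eomq} becomes $*\cM_{ab}\wedge q^b=0$, while the covariant derivative of Eq.~\eqref{Dq} gives $\cM_{ab}\wedge q^b=0$. Hence the self-dual part of $\cM_{ab}$ annihilates $q^b$. By Eq.~\eqref{dual}, this part acts only on unprimed spinor indices, so the condition reads $\cM^A{}_{BCD}\,q^{BB'DD'}=0$. The $4\times4$ matrix
\begin{equation}\label{rank}
l^{BD}\longmapsto\cM^A{}_{BCD}\,l^{BD}
\end{equation}
thus has rank at most three if $q^a\neq0$. If the rank is three and $l$ spans the kernel, then $q=l\otimes l'$, and reality makes $l'$ a real multiple of $\bar l$. If $q^a$ is also invertible, we can normalize $\det l=1$, and
\begin{equation}\label{qL}
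q=\mu\,L\,e\,,\qquad L(x)\in SO(1,3)\,.
\end{equation}
We take Eq.~\eqref{qL} as the ansatz from now on. The aligned sector is $L=1$.

\subsection{Hidden symmetry}

Assume $\det(1+L)\neq0$. Then $L$ is the Cayley transform of an antisymmetric tensor $K$, and we write
\begin{equation}
L=(1+K)M=2M-1\,,\qquad M=(1-K)^{-1}\,,\qquad\cD=\det(1\pm K)\,.
\end{equation}
We use the rescaling~\eqref{weyl} to set $\mu=\lambda/\cD$ with $\lambda$ constant. Equation~\eqref{Dq} becomes $\DD(Le)=\tilde h\wedge Le$, where $\tilde h=\dd\ln|\cD|-h$. A Lorentz connection is determined by its torsion, so this is equivalent to
\begin{equation}\label{gauge}
L^{-1}\omega L+L^{-1}\dd L=\mathring\omega+\kappa[\tilde h]\,,
\end{equation}
or $\Do L=L\,\kappa[\tilde h]-\kappa[h]\,L$. Define vectors $\xi$ and $\chi$ by $(1-K)\bm h=\chi+\xi$ and $(1+K)\tilde{\bm h}=\chi-\xi$. Since $2\Do K=(1-K)(\Do L)(1-K)$, Eq.~\eqref{gauge} is equivalent to
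\begin{equation}\label{DK}
\Do K=e\,\xi^T-\xi\,e^T-(Ke)\chi^T+\chi(Ke)^T\,.
\end{equation}
Insert this in $\dd\ln|\cD|=\tr(M^T\Do K)$, and use $KM=M-1$ and $KM^T=1-M^T$. The result is
\begin{equation}\label{trace}
\nabla\ln|\cD|=(M-M^T)\xi+(M+M^T-2)\chi=\bm h+\tilde{\bm h}-2\chi\,.
\end{equation}
By the definition of $\tilde h$, this forces $\chi=0$. Therefore
\begin{equation}\label{CKY}
\mathring\nabla_cK_{ab}=\eta_{ca}\xi_b-\eta_{cb}\xi_a\,,\qquad \bm h=M\xi\,,
\end{equation}
and $K$ is a closed conformal Killing-Yano tensor. Conversely, if Eq.~\eqref{CKY} holds, the same trace gives $\nabla\ln|\cD|=(M-M^T)\xi$. Then $\tilde{\bm h}=-M^T\xi$, and Eq.~\eqref{DK} holds with $\chi=0$. Thus Eq.~\eqref{CKY} is equivalent to the field equation~\eqref{eomw}.

The tensor $Y$ now simplifies. Let $\Gamma^a{}_b=\mathring\nabla_b\xi^a$. From $\Do M=M(\Do K)M$ and $\xi^T\bm h=h^2$ we get $\Do\bm h=h^2Me-\bm h\,h+M\Gamma e$, so that
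\begin{equation}\label{Ymat}
Y=S+M\Gamma+\tfrac12\Phi L\,,\qquad \Phi=h^2+\lambda/\cD\,.
\end{equation}

\subsection{Integration}

We use the following known facts. Let $\Sigma=r^2+y^2$. For arbitrary functions $\Delta_r(r)$ and $\Delta_y(y)$, the Carter metric~\cite{Carter} with vierbein
\begin{equation}\label{carter}
\begin{aligned}
e^0&=\sqrt{\Delta_r/\Sigma}\;(\dd\tau+y^2\dd\psi)\,, &\qquad e^1&=\sqrt{\Sigma/\Delta_r}\;\dd r\,,\\
e^2&=\sqrt{\Sigma/\Delta_y}\;\dd y\,, & e^3&=\sqrt{\Delta_y/\Sigma}\;(\dd\tau-r^2\dd\psi)
\end{aligned}
\end{equation}
admits, for any constant $s$, the closed conformal Killing-Yano tensor
\begin{equation}\label{Kxi}
K=s\left(r\,e^{01}+y\,e^{23}\right),\qquad\xi=s\,\partial_\tau\,.
\end{equation}
Conversely, suppose that a closed conformal Killing-Yano tensor has eigenvalues $\pm x_1$ and $\pm ix_2$, where $\dd x_1$ and $\dd x_2$ are independent and spacelike. Then the metric and the tensor are locally of this form~\cite{DR,HOY,KFK,FKK}. Finally, the Ricci tensor of the metric~\eqref{carter} is $\mathring R^a{}_b=\mathrm{diag}(R_1,R_1,R_2,R_2)$, with~\cite{HHOY,FKK}
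\begin{equation}\label{ricci}
R_1=-\frac{\Delta_r''}{2\Sigma}+\frac{U[\Delta]}{\Sigma^2}\,,\qquad
R_2=-\frac{\Delta_y''}{2\Sigma}-\frac{U[\Delta]}{\Sigma^2}\,,
\end{equation}
where $U[\Delta]=r\Delta_r'-\Delta_r-y\Delta_y'+\Delta_y$.

Let $\nu_r=1-s^2r^2$ and $\nu_y=1+s^2y^2$. These are the eigenvalues of $1-K^2$, and they satisfy $\cD=\nu_r\nu_y$ and $\nu_y-\nu_r=s^2\Sigma$. Without loss of generality we write
\begin{equation}\label{DeltaP}
\Delta_r=\lambda r^4+\nu_rP_r(r)\,,\qquad\Delta_y=\lambda y^4+\nu_yP_y(y)\,,\qquad w=\frac{P_y-P_r}{\Sigma}\,.
\end{equation}
Then
\begin{equation}\label{hsq}
h^2=\xi^T(1-K^2)^{-1}\xi=\frac{s^2}{\Sigma}\left(\frac{\Delta_y}{\nu_y}-\frac{\Delta_r}{\nu_r}\right)=\lambda+s^2w-\frac{\lambda}{\cD}\,,
\end{equation}
so $\Phi=\lambda+s^2w$. For any function $V=[u_1(r)+u_2(y)]/\Sigma$, the $2$-form
\begin{equation}\label{FV}
\mathcal F[V]\equiv-\partial_rV\,e^{01}+\partial_yV\,e^{23}=\dd\!\left[V(\dd\tau+y^2\dd\psi)-u_2\,\dd\psi\right]
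\end{equation}
is closed. For $V=(\Delta_y-\Delta_r)/\Sigma$, the $1$-form in brackets is the metric dual of the Killing vector $\partial_\tau$. Hence $\Gamma=-\frac s2\mathcal F[V]$. This $V$ can be written in two ways,
\begin{equation}
V=\lambda(y^2-r^2)+\nu_rw+s^2P_y=\lambda(y^2-r^2)+\nu_yw+s^2P_r\,,
\end{equation}
which give $\partial_rV=-2r\Phi+\nu_r\partial_rw$ and $\partial_yV=2y\Phi+\nu_y\partial_yw$. In matrix form, $\Gamma=-\Phi K-\frac s2(1-K^2)\mathcal F[w]$. Equation~\eqref{Ymat} reduces to
\begin{equation}
Y=S+\tfrac12\Phi-\tfrac s2(1+K)\,\mathcal F[w]\,.
\end{equation}
Its antisymmetric part gives $H=s\,\mathcal F[w]$. Its symmetric part is $\frac12\mathrm{diag}(\cE_1,\cE_1,\cE_2,\cE_2)$, where
\begin{equation}
\cE_1=R_1-\tfrac16\mathring R+\partial_r(r\Phi)\,,\qquad\cE_2=R_2-\tfrac16\mathring R+\partial_y(y\Phi)\,.
\end{equation}
On substituting Eqs.~\eqref{ricci} and~\eqref{DeltaP}, all terms with $\lambda$ cancel and we find
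\begin{subequations}
\begin{align}
-6\Sigma\,(\cE_1+\cE_2)&=\nu_r\left(P_r''-\frac{2U[P]}{\Sigma}\right)+\nu_y\left(P_y''+\frac{2U[P]}{\Sigma}\right),\\
-2\Sigma\,(\cE_1-\cE_2)&=\nu_r\left(P_r''-\frac{2U[P]}{\Sigma}\right)-\nu_y\left(P_y''+\frac{2U[P]}{\Sigma}\right).
\end{align}
\end{subequations}
Thus Eq.~\eqref{Ysym} holds if and only if $P_r''=-P_y''=2U[P]/\Sigma$. The first equality makes $P_r$ and $P_y$ quadratic, with opposite leading coefficients. The second makes their constant terms equal. We arrive at
\begin{subequations}\label{sol}
\begin{align}
\Delta_r&=\lambda r^4+(1-s^2r^2)(kr^2-2mr+j)\,,\\
\Delta_y&=\lambda y^4+(1+s^2y^2)(-ky^2+2ny+j)\,,\\
f+g&=e\,,\qquad f-g=\frac{\lambda}{(1-s^2r^2)(1+s^2y^2)}\,\frac{1+K}{1-K}\,e\,,\\
\bm h&=(1-K)^{-1}\xi\,,\qquad\omega^{ab}=\mathring\omega^{ab}+h^ae^b-h^be^a\,,
\end{align}
\end{subequations}
with $e^a$, $K$ and $\xi$ given by Eqs.~\eqref{carter} and~\eqref{Kxi}.

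Two field equations remain to be checked. With $z=r+iy$, we have $w=-k+2\re[(m+in)/z]$, and so
\begin{equation}\label{Hsol}
H_{01}+iH_{23}=\frac{2s\,(m+in)}{z^2}\,.
\end{equation}
The Cauchy-Riemann equations give $*H=s\,\mathcal F[\tilde w]$, where $\tilde w=2\im[(m+in)/z]=2(nr-my)/\Sigma$. This is closed by Eq.~\eqref{FV}, which proves Eq.~\eqref{eomh}.

For Eq.~\eqref{eomq}, consider the configuration with $s$ replaced by $-s$. It has the same vierbein and the same $\mu$, and it also satisfies Eq.~\eqref{eomp}. The replacement sends $(L,h,H)$ to $(L^{-1},\tilde h,-H)$. By Eq.~\eqref{gauge}, the new Lorentz connection is the transform of the old one by $L^{-1}$. The same is true of the $2$-form $p^{[a}\wedge q^{b]}$. The two curvatures are therefore related by $\cR^{ab}=L^a{}_cL^b{}_d\,\cR^{cd}_{(-s)}$. Using $\det L=1$,
\begin{equation}
\epsilon_{abcd}\,q^b\wedge\cR^{cd}=\mu\,L_a{}^{a'}\epsilon_{a'bcd}\,e^b\wedge\cR^{cd}_{(-s)}
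=2\mu\,L_a{}^{a'}e_{a'}\wedge*H_{(-s)}=-2\,q_a\wedge*H\,,
\end{equation}
which is Eq.~\eqref{eomq}. We have proved the following.

\emph{For all real $\lambda,k,j,m,n,s$, the configuration~\eqref{sol} solves the field equations~\eqref{eom} wherever it is defined. Conversely, consider a solution with $e^a\propto f^a+g^a$ and $F^a+G^a=0$. Suppose that $f^a-g^a$ is invertible and has the form~\eqref{qL}, which is automatic if the matrix~\eqref{rank} has rank three. If $\det(1+L)\neq0$ and the eigenvalue functions $x_1,x_2$ of $K$ have independent spacelike gradients, then the solution is locally gauge equivalent to~\eqref{sol}.}

Two of the six constants can be normalized, by a constant Weyl rescaling and a common rescaling of $r$ and $y$. The other four are the mass, rotation and NUT parameters and the hair $s$. For $s=0$ the solution is torsion-free Kerr-NUT-(A)dS. To first order in $s$, $H=\dd\xi-2\lambda K$ is the known test Maxwell field on that background~\cite{weak}.

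\section{Static solution and backreaction}\label{static}

With spherical, planar or hyperbolic symmetry, neither the constraint~\eqref{constraint} nor the ansatz~\eqref{qL} is needed. We can also treat a second version of the theory, in which $e^a=p^a$ is substituted in the Lagrangian \emph{before} varying. In that version the stress tensor of $H$ appears in Eq.~\eqref{eomq}.

Let $\bar e^i$, $i=2,3$, be a zweibein of the metric $\dd\Sigma^2_{(k)}$ of constant curvature $k$, and let $A=0,1$. We require invariance under all local isometries of $\dd\Sigma^2_{(k)}$, including reflections. After a Lorentz transformation and a Weyl rescaling, the general invariant configuration with invertible $p^a=e^a$ has
\begin{equation}
p^i=\bar e^i\,,\qquad q^i=X\bar e^i\,,\qquad\omega^{Ai}=\phi^A\bar e^i\,,\qquad\omega^{01}=\varpi\,,\qquad\omega^{23}=\mathring\omega^{23}\,.
\end{equation}
The functions $X,\phi^A$ and the $1$-forms $p^A,q^A,\varpi,h$ live on the two-dimensional orbit space and may depend on time. Equation~\eqref{eomh} gives $H=Q\,p^0\wedge p^1$ with $Q$ constant. We write $\phi^\pm=\phi^0\pm\phi^1$, and similarly for the other fields, so that $\DD\phi^\pm=\dd\phi^\pm\pm\varpi\phi^\pm$. Then $\cR^{23}=W\bar e^2\wedge\bar e^3$ and $\cR^{Ai}=\Pi^A\wedge\bar e^i$, where
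\begin{equation}\label{defs}
W=k+X+\phi^+\phi^-\,,\qquad\Pi^\pm=\DD\phi^\pm+E^\pm\,,\qquad E^\pm=\tfrac12(Xp^\pm+q^\pm)\,.
\end{equation}
Equations~\eqref{eomp}, \eqref{eomq} and~\eqref{eomw} become, respectively,
\begin{subequations}
\begin{align}
2\Pi^\pm&=-(W\mp Q)\,p^\pm\,, & \cR^{01}&=W\,p^0\wedge p^1\,,\label{s1}\\
(W\pm Q)\,q^\pm&=\cT p^\pm-2X\Pi^\pm\,, & X\cR^{01}+2q^{[0}\wedge\Pi^{1]}&=-\cT\,p^0\wedge p^1\,,\label{s2}\\
\dd W&=\phi^+\Pi^-+\phi^-\Pi^+\,, & \DD\Pi^\pm&=\pm\phi^\pm\cR^{01}\,.\label{s3}
\end{align}
\end{subequations}
Here $\cT=0$ for the system~\eqref{eom}. Varying the Hodge dual adds $Q^2(e^{01}\wedge\delta e^{23}-\delta e^{01}\wedge e^{23})$ to $\delta\mathscr L$, so the backreacted version has $\cT=Q^2$.

Suppose that $\cN\equiv W^2-Q^2\neq0$ and $\dd W\neq0$. The first equations in~\eqref{s1} and~\eqref{s2} give
\begin{equation}\label{qpm}
q^\pm=\frac{X(W\mp Q)+\cT}{W\pm Q}\,p^\pm\,,\qquad E^\pm=-\frac{2XW+\cT}{\cN}\,\Pi^\pm\,.
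\end{equation}
The second equation in~\eqref{s2} then follows from~\eqref{s1}. Differentiating the definition of $W$ and using~\eqref{s3}, we find $\dd X=\phi^+E^-+\phi^-E^+=-(2XW+\cT)\,\dd W/\cN$. Hence
\begin{equation}\label{X}
X=\frac{c-\cT W}{W^2-Q^2}
\end{equation}
for a constant $c$. With $X'=\dd X/\dd W$, it follows that $\DD\phi^\pm=(1-X')\Pi^\pm$.

Since $\dd W\neq0$, one of $\phi^\pm$ is nonzero. Exchanging the labels $\pm$ and reversing $Q$ if necessary, we use a Lorentz transformation to set $\phi^+=1$. Then
\begin{equation}\label{phis}
\phi^-=W-k-X\,,\qquad\varpi=(1-X')\,\Pi^+\,,\qquad\Pi^-=\dd W-\phi^-\Pi^+\,.
\end{equation}
By Eq.~\eqref{s1}, $\cR^{01}=-2W\,\Pi^+\wedge\Pi^-/\cN$. The equation $\DD\Pi^+=\cR^{01}$ thus says that $\Pi^+/\cN$ is closed, and we write $\Pi^+=\frac12\cN\dd v$. This determines all the fields:
\begin{subequations}\label{staticsol}
\begin{gather}
p^+=-(W+Q)\,\dd v\,,\qquad p^-=-\frac{2\dd W+G\,\dd v}{W+Q}\,,\qquad h=\frac{\dd W}{W+Q}+Q\,\phi^-\dd v\,,\\
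\dd s^2=-G\,\dd v^2-2\,\dd v\,\dd W+\dd\Sigma^2_{(k)}\,,\qquad G=(W^2-Q^2)(k-W)-\cT W+c\,.
\end{gather}
\end{subequations}
The remaining equations hold. Indeed, $p^0\wedge p^1=\dd W\wedge\dd v$, and in units of this $2$-form
\begin{equation}
\begin{aligned}
\dd\varpi&=W+X+WX'\,, &\qquad p^{[0}\wedge q^{1]}&=-X-WX'\,,\\
\dd h&=Q(1-X')\,, & \tfrac12p^a\wedge q_a&=-QX'\,.
\end{aligned}
\end{equation}
These give the required $\cR^{01}$ and $H$. The relation $\DD\phi^-=(1-X')\Pi^-$ is immediate from Eq.~\eqref{phis}. The equation for $\DD\Pi^-$ follows by differentiating the first equation in~\eqref{s3}.

This is a Birkhoff theorem. \emph{In either version of the theory, every solution with the stated symmetry, invertible $p^a$, $W^2\neq Q^2$ and $\dd W\neq0$ is locally gauge equivalent to~\eqref{qpm}--\eqref{staticsol}. In particular, it has the additional Killing vector $\partial_v$.}

To compare with Ref.~\cite{ACZ22}, put $W=2m/\bar r+(k-\gamma)/3$, rescale by $\Omega=\bar r$, and set $2m\,\dd v=\dd t+\dd\bar r/f$. The metric becomes $-f\dd t^2+\dd\bar r^2/f+\bar r^2\dd\Sigma^2_{(k)}$, with
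\begin{equation}\label{riegert}
f(\bar r)=\gamma-\frac{2m}{\bar r}-\frac{\gamma^2-k^2-3(Q^2-\cT)}{6m}\,\bar r+\bar a\,\bar r^2\,,
\end{equation}
where the constant $\bar a$ replaces $c$. For $Q=0$ this is the three-parameter solution of Ref.~\cite{ACZ22}, including its torsion. For $Q\neq0$ and $\cT=0$ the metric is Riegert's charged one~\cite{Riegert}. For $\cT=Q^2$ the charge drops out of $f$. In the backreacted theory, the very same metric as in Ref.~\cite{ACZ22} thus supports a fourth parameter, which gives $\DD T^a=\dd h\wedge e^a\neq0$.

The connection is regular for $0<\bar r<\infty$ except at $W=\pm Q$. If $m>0$, $\bar a>0$ and $k-\gamma>3|Q|$, these values are never reached and $f$ has a positive root. The solution is then a black hole whose only singularity is the central one.

There is a third option, which is to vary $e^a$ independently of the connection. It adds the condition that the total stress tensor of $H$ and the internal gauge fields vanish. With ghost-free signs each field has positive energy density, so this condition excludes every charged Lorentzian solution, including ours. If the $U(1)$ term has the opposite sign, $+\zeta^2F\wedge*F$, then $F=H/\zeta$ solves Maxwell's equations and cancels the stress tensor of $H$. In that case the whole rotating family~\eqref{sol} remains a solution however the Hodge dual is varied.

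\section{Features of the rotating black hole}\label{features}

We now return to the solution~\eqref{sol} and select the black holes with spherical horizons. Take $n=0$, $0<a<\ell$, and
\begin{equation}
j=a^2\,,\qquad k=1+a^2(\ell^{-2}+s^2)\,,\qquad\lambda=(\ell^{-2}+s^2)(1+a^2s^2)\,.
\end{equation}
Then
\begin{equation}\label{BL}
\Delta_r=(r^2+a^2)\left(1+\frac{r^2}{\ell^2}\right)-2mr\,(1-s^2r^2)\,,\qquad
\Delta_y=(a^2-y^2)\left(1-\frac{y^2}{\ell^2}\right).
\end{equation}
Boyer-Lindquist coordinates are defined by $y=a\cos\theta$, $\tau=t-a\varphi/\Xi$ and $\psi=\varphi/(a\Xi)$, with $\Xi=1-a^2/\ell^2$ and $\varphi\sim\varphi+2\pi$.

Since $\Delta_y$ is that of Kerr-AdS, the metric and $K$ are smooth on the axis. They are also smooth across the zeros of $\Delta_r$ in the ingoing coordinates $\dd\hat\tau=\dd\tau+r^2\dd r/\Delta_r$ and $\dd\hat\psi=\dd\psi+\dd r/\Delta_r$. The contorsion, $h$ and $q^a$ are built algebraically from the metric, $K$ and $\xi$. The whole solution is therefore smooth wherever $\Sigma\neq0$ and $s^2r^2\neq1$.

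\subsection{Curvature}

The only nonzero Weyl scalar of a Carter metric is~\cite{Plebanski}
\begin{equation}
\Psi_2=\frac{1}{12\Sigma}\left[\Delta_r''+\Delta_y''-\frac{6(\Delta_r'+i\Delta_y')}{z}+\frac{12(\Delta_r-\Delta_y)}{z^2}\right].
\end{equation}
For the functions~\eqref{sol} this gives
\begin{equation}\label{psi2}
\Psi_2=-\frac{(m+in)(1+is^2ry)}{z^3}\,,
\end{equation}
so for $m\neq0$ there is the usual ring singularity at $\Sigma=0$.

The metric~\eqref{BL} is the charged rotating metric of Weyl-Maxwell theory~\cite{MK,LiuLu}. In the normalization of Ref.~\cite{LiuLu}, its squared charge is $12m^2s^2$. For $ms\neq0$ its Bach tensor is thus nonzero, and it is not conformally Einstein. The appearance of this metric has a simple reason. Our connection has $F^a=G^a=0$ and obeys Eq.~\eqref{dual}, so it also solves the ordinary Yang-Mills equations studied in Refs.~\cite{Merkulov,KL09}. Here no internal gauge field is excited, and the role of the Maxwell field is played by $H$.

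\subsection{Torsion}

The torsion $T^a=h\wedge e^a$ satisfies $\DD T^a=\dd h\wedge e^a$. The definition of $H$ gives $\dd h=H+2\mu K(1-K^2)^{-1}$, and hence
\begin{equation}\label{dh}
(\dd h)_{01}=2s\left[\re\frac{m+in}{z^2}+\frac{\lambda r}{\nu_r^2\,\nu_y}\right].
\end{equation}
The $2$-form $\dd h$ is invariant under the rescalings~\eqref{weyl}. For $s\lambda\neq0$, the torsion is therefore nonzero in every Weyl frame, and it is not covariantly constant. Integrating $*H=s\,\mathcal F[\tilde w]$ over a sphere of constant $t$ and $r$ gives the gauge-invariant charge
\begin{equation}
Q=-\frac{1}{4\pi}\oint*H=\frac{2ms}{\Xi}\,.
\end{equation}
Since $e_a\wedge T^a=0$, the Nieh-Yan density vanishes even with rotation.

By Eq.~\eqref{hsq}, the invariant $T_{abc}T^{abc}=6h^2$ has a pole at $r_s=1/|s|$. This is a torsional singularity at which the metric is regular. Let $r_h$ be the largest root of $\Delta_r$. There are two ways to obtain a regular exterior $r_h\le r<r_\infty$.

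(i) Take $m$ large and negative, with $a$, $\ell$ and $s\neq0$ fixed. A root $r>r_s$ satisfies $-2m=(r^2+a^2)(1+r^2/\ell^2)/[r(s^2r^2-1)]$, and the right-hand side grows linearly at large $r$. Hence $r_h$ is simple and exceeds $r_s$. Both singularities lie behind the horizon, and $r_\infty=\infty$. The frame components of $C^{ab}$, $H$ and $q^a$ are $\mathcal O(r^{-2})$, and so are those of $R^{ab}$.

(ii) Choose $a\le r_h<r_\infty<r_s$, and fix $m>0$ by $\Delta_r(r_h)=0$. The function $\Delta_r/r$ has positive derivative for $r\ge a$, so $r_h$ is simple and is the largest root. Now apply the rescaling~\eqref{weyl} with $\Omega^{-1}=(1-r/r_\infty)\sqrt{1+y^2/r_\infty^2}$. The surface $r=r_\infty$ becomes an AdS conformal boundary, and $r=r_s$ lies outside the spacetime. The $2$-form $R^{ab}$ is unchanged, so its frame components fall off as $\Omega^{-2}$.

In both cases the metric is asymptotically locally AdS, while the Lorentz curvature tends to zero. Case (ii) reduces to the black hole of Ref.~\cite{ACZ22} as $a,s\to0$, with $1/\bar r=1/r-1/r_\infty$ and $\gamma=1-6m/r_\infty$. As for that solution, the position of the boundary is a choice of Weyl frame.

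\subsection{Thermodynamics}

The horizon is generated by $\partial_t+a\Xi(r_h^2+a^2)^{-1}\partial_\varphi$. Its temperature does not depend on the Weyl frame and equals
\begin{equation}
T_H=\beta^{-1}=\frac{\Delta_r'(r_h)}{4\pi(r_h^2+a^2)}\,.
\end{equation}
On shell $Y_{ab}=-\frac12H_{ab}$, and Eq.~\eqref{epsY} gives $\epsilon_{abcd}\,Y^a\wedge e^b\wedge Y^c\wedge e^d=H\wedge*H$. This cancels the second term of the Lagrangian~\eqref{lag}, leaving
\begin{equation}
\mathscr L=\tfrac14C_{abcd}C^{abcd}\,\mathrm{vol}=12\re(\Psi_2^2)\,\mathrm{vol}\,.
\end{equation}
The volume element is $\Sigma\,\dd t\,\dd r\,\dd y\,\dd\varphi/(a\Xi)$. For $n=0$, Eq.~\eqref{psi2} gives
\begin{equation}
12\,\Sigma\re(\Psi_2^2)=-4m^2\,\partial_r\partial_y\,\frac{ry\,(r^2\nu_y^2-y^2\nu_r^2)}{\Sigma^3}\,,
\end{equation}
as one checks at each of the three orders in $s^2$. We continue $t$ to imaginary values with period $\beta$, keeping $a$ real, and integrate over the exterior. The saddle-point value of the partition function is
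\begin{subequations}
\begin{align}
\ln\mathcal Z&\approx-I_E=\frac{16\pi\beta m^2}{\Xi}\left[\mathcal I(r_h)-\mathcal I(r_\infty)\right],\\
\mathcal I(r)&=\frac{r\left[r^2(1+a^2s^2)^2-a^2(1-s^2r^2)^2\right]}{(r^2+a^2)^3}\,.
\end{align}
\end{subequations}
Since $\mathcal I(\infty)=0$, this is finite without counterterms in both cases. As $a\to0$ it tends to $16\pi\beta m^2(r_h^{-3}-r_\infty^{-3})$. In terms of $\bar r_h$ and $\gamma$, this is the action found in Ref.~\cite{ACZ22} for $k=1$.

\subsection{Thermalized ground state}

For $m=n=0$, Eqs.~\eqref{Hsol} and~\eqref{psi2} give $H=0$ and $C^{ab}=0$. The whole conformal connection is then flat and the action vanishes. These configurations are solutions however the Hodge dual is varied, and they can have horizons. For example, take $k=-1$, $j=0$ and $-s^2<\lambda<0$. Then $\Delta_r$ has a simple root at $r_h=(\lambda+s^2)^{-1/2}>r_s$, so the temperature is nonzero. By Eq.~\eqref{dh}, $\DD T^a\neq0$. The thermalized ground states of Refs.~\cite{LPPV,ACZ22} thus have counterparts whose torsion cannot be removed by a Weyl rescaling.

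\section{Summary}\label{summary}

We have extended the torsional Riegert black hole of Ref.~\cite{ACZ22} to a family with rotation, a NUT parameter and dilatation charge. Up to Weyl rescalings, the earlier solution is an Einstein space. The charged solutions are not, and their torsion has a gauge-invariant meaning. In open regions of parameter space they have a regular exterior, asymptotically vanishing Lorentz curvature and finite action. The family is unique among nondegenerate solutions with $F^a+G^a=0$, because the equation for the Lorentz connection implies a hidden symmetry. With spherical, planar or hyperbolic symmetry we obtained a Birkhoff theorem without that constraint.

Several questions are not settled here. The charged rotating solution solves the published equations~\eqref{eom}, but with ghost-free signs we have included the variation of the Hodge dual only in the static case. The uniqueness statements leave out degenerate branches, such as constant eigenvalues of $K$, null eigenvalue gradients, constant $W$, and spherical configurations that violate parity. We have also not derived a first law for the dilatation charge, or examined stability and unbroken supersymmetry.

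\end{document}
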